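\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\boldsymbol{\Gamma}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\diag}{diag}
\title{\textbf{The Gelfand-Tsetlin basis for the unitary principal series of $gl_n(\CC)$ in arbitrary rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the common eigenfunctions of the corner quantum minors in a unitary principal series representation of $gl_n(\CC)$. Antonenko found a Mellin-Barnes recursion for them in ranks $3$ and $4$ and showed their orthogonality. We obtain the recursion for every $n$. Its kernel is a product of gamma-functions and of determinants whose entries are hypergeometric functions ${}_{2k}G^{\CC}_{2k}$ of the complex field at unity. We prove that the eigenfunctions are orthogonal and complete, and that they coincide with explicit integrals of Gauss-Givental type. We also prove, in all ranks, Antonenko's conjecture on the action of non-corner minors. The kernel is derived from the functional equations of Rankin-Selberg integrals.
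\end{abstract}

\tableofcontents

\section{Introduction}

The basis of Gelfand and Tsetlin \cite{GT} in a finite-dimensional representation of $gl_n(\CC)$ comes from successive restriction to $gl_{n-1}(\CC),gl_{n-2}(\CC),\ldots$ Nazarov and Tarasov \cite{NT} described it in terms of the Yangian: the corner quantum minors of the L-operator are diagonal in it, and certain non-corner minors shift one entry of the scheme.

This description still makes sense for the unitary principal series, where the spectrum is continuous. Continuous schemes were introduced by Graev \cite{Gr}, and realizations of $gl_n$ by difference operators in the entries of a scheme appear in \cite{GKL}. A recursive construction of the eigenfunctions from intertwining operators, called the Gauss-Givental representation, was given in \cite{VDKU,V}.

Antonenko \cite{A}, following the treatment of the Toda chain in \cite{KL}, proposed to express an eigenfunction of rank $n$ as a Mellin-Barnes integral over the quantum numbers of an eigenfunction of rank $n-1$. He found the kernel for $n=3,4$ by solving difference equations, and derived the orthogonality relations in these two cases. He left open the kernel for general $n$, completeness, a conjectural formula for the action of the non-corner minors $B_r$, and the comparison with integrals of Gauss-Givental type. We know of no later work that gives the kernel for any $n\geq5$.

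The aim of this paper is to treat all ranks. We define functions $\Psi_\lambda$ by an explicit, absolutely convergent integral of Gauss-Givental type. They form a complete orthogonal set of eigenfunctions (Theorem~\ref{t1}) and satisfy the conjectured formula (Theorem~\ref{t2}). Our main result, Theorem~\ref{t3}, is their Mellin-Barnes representation for every $n$. For $n=3,4$ it gives back the functions of \cite{A}.

We do not solve the difference equations. We pass to Whittaker models and use the Whittaker-Plancherel formula \cite{W,BP1}, the functional equations of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS,J}, and a theorem of Li, Liu, Su and Sun \cite{LLSS}. The abstract decomposition of the restriction to $GL(n-1)$ is well known, and Theorem~\ref{t1} is a fairly direct consequence of the results just quoted. The products of powers of minors in our definition of $\Psi_\lambda$ are also known, as kernels of symmetry breaking operators \cite{N1,DF}. The idea of combining the Whittaker-Plancherel formula with the functional equation for $GL(n)\times GL(n-1)$ is used, for example, in \cite{JN}. The new step is Proposition~\ref{p1}, in which four functional equations produce the four groups of gamma-functions in one factor of the kernel.

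Section~\ref{s2} contains the definitions and Theorems~\ref{t1} and~\ref{t2}. Section~\ref{s3} states the results that we quote and the formulas used in the induction. Section~\ref{s4} contains Theorem~\ref{t3} and its proof. The remaining proofs are in the Appendices.

\section{Definition of the basis}\label{s2}

\subsection{Functions of the complex field}

Let $\Lambda=\{(\mu,\bar\mu)\in\CC^2:\mu-\bar\mu\in\mathbb Z\}$. We denote a pair by its first component, identify $s\in\CC$ with $(s,s)$, and put $e=(1,0)$, $\bar e=(0,1)$. A bar over a parameter is not complex conjugation, for which we use $\ast$. Put
\[
[x]^\mu=x^\mu(x^\ast)^{\bar\mu},\qquad \ex\mu=\hf\operatorname{Re}(\mu+\bar\mu),\qquad \Lambda_0=\{\mu\in\Lambda:\ex\mu=0\}.
\]
Thus $[x]=xx^\ast$. For a matrix $h$ we write $[h]=[\det h]$. Fix the character $\psi(x)=\exp(x^\ast-x)$, its self-dual measure $dx=d^2x/\pi$, and $d^\times x=dx/[x]$.

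The gamma-function of the complex field is $\GG(\mu)=\Gamma(\mu)/\Gamma(1-\bar\mu)$. It satisfies
\begin{gather}
\GG(\mu)\GG(1-\mu)=[-1]^\mu,\qquad \GG(\mu+e)=\mu\GG(\mu),\qquad \GG(\mu+\bar e)=-\bar\mu\GG(\mu),\label{g1}\\
\int\psi(xt)[t]^\mu d^\times t=\GG(\mu)[x]^{-\mu}\qquad(0<\ex\mu<1,\ \text{as distributions}),\label{g2}\\
|\GG(\mu+\hf)|=1,\qquad |\GG(\mu+s)|\leq Cs^{-1}(1+|\mu|)^{2s-1}\qquad(\mu\in\Lambda_0,\ 0<s<1).\label{g3}
\end{gather}
For rows $\lambda\in\Lambda^m$ and $\tau\in\Lambda^l$ we abbreviate
\[
\un\lambda=\sum_i\lambda_i,\qquad \sg\lambda=[-1]^{\un\lambda},\qquad \GG(\lambda-\tau+s)=\prod_{i,j}\GG(\lambda_i-\tau_j+s).
\]
Writing $\lambda_j=k_j/2+i\nu_j$, we define a measure on $\Lambda_0^m$ by
\begin{equation}\label{rho}
\int d\rho(\lambda)=\frac1{m!}\sum_{k\in\mathbb Z^m}\int_{\mathbb R^m}\frac{d\nu}{(2\pi)^m}\prod_{i<j}|\lambda_i-\lambda_j|^2 .
\end{equation}
The same symbol denotes its image on $\Lambda_0^m/S_m$ and its translate to the set $\ex\lambda_1=\dots=\ex\lambda_m=\mathrm{const}$.

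\subsection{Principal series and quantum minors}

Let $G_n=GL(n,\CC)$, let $H_n$ be its lower triangular subgroup, and let $Z_n$ be its upper unitriangular subgroup, with the measure $\prod dz_{ij}$. We embed $G_{n-1}$ in the upper left corner. For $\sigma\in\Lambda^n$ the representation $\pi_\sigma$ acts by right translations on the smooth functions such that
\[
f(bg)=\prod_{k=1}^n[b_{kk}]^{\sigma_k+k-\frac{n+1}2}f(g),\qquad b\in H_n,\ g\in G_n .
\]
We identify $f$ with its restriction to $Z_n$. The pairing $(f,f')=\int_{Z_n}ff'\,dz$ of $\pi_{-\sigma}$ with $\pi_\sigma$ is invariant. For $\sigma\in\Lambda_0^n$ we obtain a unitary representation on $L^2(Z_n)$, with $\langle f,f'\rangle=\int ff'^\ast dz$. It is irreducible, and its class does not depend on the order of the $\sigma_k$.

The L-operator is $L(u)^i_j=u\delta_{ij}-\pi_\sigma(\ee_{ij})$, where $\pi_\sigma(\ee_{ij})$ is the holomorphic generator corresponding to a matrix unit. Its quantum minors are
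\[
L(u)^{i_1\ldots i_m}_{j_1\ldots j_m}=\sum_{w\in S_m}\operatorname{sgn}(w)\,L(u-m+1)^{i_{w(1)}}_{j_1}\cdots L(u)^{i_{w(m)}}_{j_m}.
\]
We use
\[
A_r=L^{1\ldots r}_{1\ldots r},\qquad B_r=L^{1\ldots r}_{1,\ldots,r-1,r+1},\qquad C_r=L^{1,\ldots,r-1,r+1}_{1\ldots r},\qquad D_r=L^{1,\ldots,r-1,r+1}_{1,\ldots,r-1,r+1}
\]
and their antiholomorphic counterparts $\bar A_r,\bar B_r,\ldots$ On $\pi_\sigma$ the minor $A_n(u)$ is the scalar $\prod_k(u-\sigma_k-\frac{n-1}2)$, and similarly for $\bar A_n$ \cite[Section~2.3]{A}.

Our L-operator is that of \cite{A}. The matrix $z$ there is the transpose of ours, and the parameters there are $\sigma_k+\frac{n-1}2$. This corresponds to $\varkappa=n-1$ in \cite{A}; other values of $\varkappa$ only shift $u$ and $\bar u$.

\subsection{The eigenfunctions}

Fix $\sigma\in\Lambda_0^n$. A \emph{scheme} is a sequence $\lambda=(\lambda_1,\ldots,\lambda_{n-1})$ of rows $\lambda_m=(\lambda_{m1},\ldots,\lambda_{mm})\in\Lambda^m$, supplemented by $\lambda_n=\sigma$ and the empty row $\lambda_0$. It is \emph{unitary} if all entries lie in $\Lambda_0$, and we put $d\rho(\lambda)=\prod_{m<n}d\rho(\lambda_m)$. Let $\lambda^\circ_{mj}=\lambda_{mj}+\frac{m-1}2$; these are the quantum numbers used in \cite{A}. The unitary schemes lie in the tube
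\begin{equation}\label{tube}
\max_i|\ex\lambda_{m+1,i}|+\max_j|\ex\lambda_{mj}|<\hf,\qquad 1\leq m<n .
\end{equation}

Let $y_n\in Z_n$ have $1$ at the places $i<j$ with $i+j\in\{n,n+1\}$, and $0$ at the other places above the diagonal. Let $P_k$ and $Q_k$ be the ordinary minors with rows $1,\ldots,k$ and with columns $n-k+1,\ldots,n$ and $n-k,\ldots,n-1$ respectively, each divided by its value at $y_n$. For $\tau\in\Lambda^{n-1}$ put
\begin{gather}
\mathcal E_{\sigma,\tau}(z)=c(\sigma,\tau)\prod_{k=1}^{n-1}[P_k(z)]^{\sigma_k-\tau_{n-k}-\frac12}\,[Q_k(z)]^{\tau_{n-k}-\sigma_{k+1}-\frac12},\label{E}\\
c(\sigma,\tau)=\prod_{j<i,\ i+j\leq n}[-1]^{\tau_j-\sigma_i}\prod_{i+j\leq n}\GG(\tau_j-\sigma_i+\hf).\notag
\end{gather}
Starting from the constant $1$ in rank $1$, define
\begin{equation}\label{GGrep}
\Psi_\lambda(z)=\Psi^\sigma_{\lambda_1,\ldots,\lambda_{n-1}}(z)=\int_{Z_{n-1}}\mathcal E_{\sigma,\lambda_{n-1}}(zv^{-1})\,\Psi^{\lambda_{n-1}}_{\lambda_1,\ldots,\lambda_{n-2}}(v)\,dv .
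\end{equation}

\begin{theorem}\label{t1}
In the tube \eqref{tube} the multiple integral \eqref{GGrep} converges absolutely for almost all $z$. It defines a locally integrable function and a continuous functional on $\pi_{-\sigma}$. This functional is holomorphic in the tube, continues meromorphically to all $\lambda$, and satisfies
\begin{equation}\label{eig}
A_m(u)\Psi_\lambda=\prod_{j=1}^m(u-\lambda^\circ_{mj})\Psi_\lambda,\qquad \bar A_m(\bar u)\Psi_\lambda=\prod_{j=1}^m(\bar u-\bar\lambda^\circ_{mj})\Psi_\lambda .
\end{equation}
It is symmetric in the entries of each of the rows $\lambda_1,\ldots,\lambda_{n-1}$. The map $f\mapsto\langle f,\Psi_\lambda\rangle$ extends to a unitary operator from $L^2(Z_n)$ onto the space of functions of a unitary scheme that are symmetric in each row and square integrable with respect to $d\rho(\lambda)$.
\end{theorem}

In particular the joint spectrum of the corner minors is simple. With $\delta^{(2)}(\mu-\mu')=\delta_{kk'}\delta(\nu-\nu')$, the last assertion is the pair of relations
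\begin{gather}
\int\prod_{i<j}d^2z_{ij}\,\Psi_\lambda^\ast\Psi_{\lambda'}=(2\pi^2)^{\frac{n(n-1)}2}\prod_{m=1}^{n-1}\frac{\sum_{w\in S_m}\prod_j\delta^{(2)}(\lambda_{mj}-\lambda'_{m,w(j)})}{\prod_{i<j}|\lambda_{mi}-\lambda_{mj}|^2},\label{orth}\\
\int d\rho(\lambda)\,\Psi_\lambda(z)^\ast\Psi_\lambda(\tilde z)=\prod_{i<j}\pi\,\delta^{2}(z_{ij}-\tilde z_{ij}).\label{compl}
\end{gather}

Let $\lambda\pm e_{ri}$ be the scheme in which $\lambda_{ri}$ is replaced by $\lambda_{ri}\pm e$.

\begin{theorem}\label{t2}
For $1\leq i\leq r<n$ the following identities of meromorphic functions of $\lambda$ hold:
\begin{align}
B_r(\lambda^\circ_{ri})\Psi_\lambda&=\prod_{j=1}^{r-1}(\lambda^\circ_{ri}-\lambda^\circ_{r-1,j})\,\Psi_{\lambda+e_{ri}},\label{B}\\
C_r(\lambda^\circ_{ri})\Psi_\lambda&=-\prod_{j=1}^{r+1}(\lambda^\circ_{ri}-\lambda^\circ_{r+1,j})\,\Psi_{\lambda-e_{ri}}.\label{C}
\end{align}
The antiholomorphic formulas have barred parameters, shifts by $\bar e$, and the opposite signs.
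\end{theorem}

Formula \eqref{B} and its antiholomorphic version are the conjecture in \cite[Section~5]{A}. By Lagrange interpolation, Theorems~\ref{t1} and~\ref{t2} determine the action of the whole Lie algebra. They are proved in Appendices~\ref{aA} and~\ref{aB}.

\section{Formulas for the induction}\label{s3}

\subsection{Whittaker functions}

Put $\psi(z)=\psi(\sum z_{i,i+1})$ for $z\in Z_m$. For $\lambda\in\Lambda^m$ the continuous functionals on $\pi_\lambda$ with $\ell(\pi_\lambda(z)f)=\psi(z)\ell(f)$ form a line. Exactly one of them equals $\int f\psi^\ast dz$ on $C_c^\infty(Z_m)$ \cite[Theorem~15.4.1]{W}. With this $\ell$, put $W_f(g)=\ell(\pi_\lambda(g)f)$ and
\[
(\rr f)(h)=W_f\sm{h&0\\0&1},\qquad (\rr'f)(h)=W_f\sm{1&0\\0&h},\qquad h\in G_{m-1}.
\]
The same objects for $\psi^\ast$ are denoted by $W_f^-$ and $\rr^-f$.

We use the Haar measure $[h]^{-m}\prod dh_{ij}$ on $G_m$. Integrals over $h$ are taken over $Z_m\backslash G_m$ unless another domain is shown. Let $\HH_m=L^2(Z_m\backslash G_m,\psi)$, with $\HH_0=\CC$, and let $\ee_j$ be the standard basis columns. We quote four results.

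\medskip\noindent\textbf{(I) Estimate} \cite[Sections~2.6, 2.7]{BP2}. For fixed $f|_{U(m)}$ the function $W_f$ is holomorphic in $\lambda$. If all $|\ex\lambda_i|<\theta$, then for every $M$
\[
|W_f(\diag(a_1,\ldots,a_m))|\leq C\prod_{i=1}^m[a_i]^{\frac{m+1}2-i}\max([a_i],[a_i]^{-1})^\theta\prod_{i=1}^{m-1}(1+[a_i/a_{i+1}])^{-M}.
\]
The constant is locally uniform in $\lambda$, and uniform for $f|_{U(m)}$ in a bounded subset of $C^\infty(U(m))$.

\medskip\noindent\textbf{(II) Whittaker-Plancherel formula} \cite[Chapter~15]{W}, \cite[Sections~2.13, 2.14]{BP1}. For a smooth $F\in\HH_m$ with compact support modulo $Z_m$, and for $\tau\in\Lambda_0^m$, define $F_\tau\in L^2(Z_m)$ by
\begin{equation}\label{comp}
\langle F_\tau,f\rangle=\int F(h)W_f(h)^\ast dh,\qquad f\in\pi_\tau .
\end{equation}
Then $F\mapsto(F_\tau)$ extends to a unitary operator from $\HH_m$ onto $L^2(\Lambda_0^m/S_m,d\rho;L^2(Z_m))$. Here one ordering of each $\tau$ is chosen.

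Formula \eqref{comp} remains true, for almost all $\tau$, for any $F\in\HH_m$ for which its right side converges absolutely. Indeed, one truncates $F$ and passes to an almost everywhere convergent subsequence. The same holds when \eqref{comp} is combined with a Fourier transform in additional variables. We use this without further comment.

\medskip\noindent\textbf{(III) Functional equations} \cite{JPSS}, \cite[Theorem~2.1 and Section~5]{J}. Let $\lambda\in\Lambda_0^m$, $\tau\in\Lambda_0^l$, and let $W=W_f$, $W'=W_{f'}$ with $f\in\pi_\lambda$, $f'\in\pi_\tau$. Put
\[
\kappa_s=\kappa_s(\lambda,\tau)=(\sg\lambda)^l\,\sg\tau\;\GG(\lambda-\tau+s).
\]
For $0<s<1$ and $l=m,\ m-1,\ m-2$ respectively,
\begin{align}
\int W(h)W'(h)^\ast\,\xi(\ee_m^th)[h]^sdh&=\kappa_s\int W(h)W'(h)^\ast\,\hat\xi(h^{-1}\ee_1)[h]^{s-1}dh,\label{F0}\\
\int W\sm{0&h\\1&0}W'(h)^\ast[h]^{s-\frac12}dh&=\kappa_s\int W\sm{1&0\\0&h}W'(h)^\ast[h]^{s-\frac12}dh,\label{F1}\\
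\int W\sm{0&h&0\\1&0&0\\0&0&1}W'(h)^\ast[h]^{s-1}dh&=\kappa_s\int\!\!\int_{\CC^l}W\sm{1&0&0\\0&0&1\\0&h&hy}W'(h)^\ast[h]^{s}dy\,dh.\label{F2}
\end{align}
All these integrals converge absolutely. In \eqref{F0}, $\xi$ is a Schwartz function and $\hat\xi(p)=\int\xi(v)\psi(vp)dv$. These are the usual equations, whose factor is $(\sg\tau)^{m-1}\GG(\tau-\lambda+1-s)=\kappa_s^{-1}$. We have substituted $h=w_0(g^t)^{-1}$ in the dual integral, with $w_0$ the antidiagonal permutation, and permuted the columns.

\medskip\noindent\textbf{(IV) Open orbit integrals} \cite[Lemma~1.1, Proposition~1.4, Theorem~1.6]{LLSS}. Over every local field the $H_{n-1}$-orbit of $y_n$ in $H_n\backslash G_n$ is open and has trivial stabilizer. If $\max|\ex\sigma_i|+\max|\ex\tau_j|<\hf$, then for $f\in\pi_{-\sigma}$ and $f'\in\pi_\tau$
\begin{equation}\label{LLSS}
\int(\rr^-f)(h)\,W_{f'}(h)\,dh=c(\sigma,\tau)\int_{G_{n-1}}f(y_nh)f'(h)\,dh,
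\end{equation}
with absolute convergence. In the notation of \cite{LLSS}, $y_n=z_nz_{n-1}^{-1}$. The recursion given there becomes $y_n=\sm{w_0y_{n-1}^tw_0&\ee_1\\0&1}$, which yields our matrix.

\subsection{Separation of the first row}

Write $z\in Z_{k+1}$ as $\sm{1&x\\0&z'}$, and put $\check\chi(p)=\int\chi(x)\psi(-xp)dx$. For $\gamma\in\Lambda_0^k$ and a function $\phi$ on $\CC^k$ with values in $\pi_\gamma$, define
\[
(J_\gamma\phi)(g)=[g]^{-1/2}\,W_{\phi(g^{-1}\ee_1)}(g),\qquad g\in G_k .
\]
For $k=0$ this is the identity of $\CC$.

\begin{lemma}\label{l1}
For $\lambda\in\Lambda_0^{k+1}$ the maps $\rr,\rr'$ extend to unitary operators $L^2(Z_{k+1})\to\HH_k$. The map $J_\gamma$ extends to a unitary operator $L^2(\CC^k;L^2(Z_k))\to\HH_k$. If $\gamma=(\lambda_2,\ldots,\lambda_{k+1})$, then
\begin{equation}\label{stage}
\rr'\big(\chi(x)f'(z')\big)=J_\gamma(\check\chi\otimes f').
\end{equation}
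\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Choose $g_p\in G_k$ with $g_pp=\ee_1$, measurably in $p\neq0$. In the coordinates $g=\diag(1,h)g_p$ on $Z_k\backslash G_k$ we have $[g]^{-1}dg=dh\,dp$ and
\begin{equation}\label{J}
(J_\gamma\phi)(g)=[g]^{-1/2}\,\rr'\big(\pi_\gamma(g_p)\phi(p)\big)(h).
\end{equation}
So $J_\gamma$ is unitary by the induction hypothesis.

Take $\gamma=(\lambda_2,\ldots,\lambda_{k+1})$, and let $U$ be the Fourier transform in $x$ followed by $J_\gamma$. The matrix $\diag(1,g_0)$ acts by $f(x,\cdot)\mapsto[g_0]^{1/2}\pi_\gamma(g_0)f(xg_0,\cdot)$, and $U$ turns this into right translation by $g_0$. It turns the shift of $x$ by $x_0$ into multiplication by $\psi(x_0g^{-1}\ee_1)$. By the Sobolev lemma, $f\mapsto(Uf)(1)$ is therefore a continuous $\psi$-equivariant functional on $\pi_\lambda$. It equals $\int f\psi^\ast$ on $C_c^\infty(Z_{k+1})$, so it is $\ell$. Hence $U=\rr'$.

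Finally, \eqref{F1} at $s=\hf$ gives
\begin{equation}\label{rr}
\big(\rr\,\pi_\lambda(w)f\big)_\tau=\kappa_{1/2}(\lambda,\tau)\,(\rr'f)_\tau,\qquad w=\sm{0&1_k\\1&0}.
\end{equation}
Since $|\kappa_{1/2}|=1$, the operator $\rr$ is unitary too.
\end{proof}

For $f\in L^2(Z_{k+1})$ we abbreviate $(\rr f)_\tau$ to $f_\tau$.

\subsection{The recurrence relation}

Consider rows $\lambda_{k+1},\lambda_k,\gamma_k,\gamma_{k-1}$, whose lengths are their indices, and a row $\tau$ of length $k-1$. Put
\begin{gather}
\beta_k=\un{\lambda_k}+\un{\gamma_k}-\un{\lambda_{k+1}}-\un{\gamma_{k-1}},\qquad \varsigma_k=(\sg\lambda_k\,\sg\gamma_k)^{k-1},\label{beta}\\
w_k^{\ep,\ep'}(\tau)=\GG(\lambda_k-\tau+\ep)\,\GG(\gamma_k-\tau+\hf)\,\GG(\tau-\lambda_{k+1}+\hf)\,\GG(\tau-\gamma_{k-1}+\ep').\label{w}
\end{gather}
Fix Schwartz functions $\eta_1,\eta_2,\ldots$ on $\CC$, and let $\tilde\eta_k(\beta)=\int\eta_k(t)^\ast[t]^{\beta+1/2}d^\times t$. For vectors $f\in L^2(Z_{k+1})$ and $f'\in L^2(Z_k)$ of the unitary representations with parameters $\lambda_{k+1}$ and $\gamma_k$, put
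\[
T_k(f,f')=\big\langle\rr'f,\ J_{\gamma_k}(\eta_1\otimes\dots\otimes\eta_k\otimes f')\big\rangle,\qquad T_0(f,f')=ff'^\ast .
\]

\begin{proposition}\label{p1}
Let $k\geq1$, and let the components $f_{\lambda_k}$ and $f'_{\gamma_{k-1}}$ vanish outside fixed bounded sets. Then
\[
T_k(f,f')=\lim_{R\to\infty}\lim_{\ep\to0_+}\lim_{\ep'\to0_+}\int\limits_{|\tau|\leq R}\varsigma_k\,w_k^{\ep,\ep'}(\tau)\,\tilde\eta_k(\beta_k)\,T_{k-1}(f_{\lambda_k},f'_{\gamma_{k-1}})\,d\rho(\tau)d\rho(\lambda_k)d\rho(\gamma_{k-1}).
\]
The expression under each limit sign is bounded by $C\|f\|\|f'\|$, where $C$ does not depend on $\lambda_{k+1}$, on $\gamma_k$, or on the variable of that limit.
\end{proposition}

The proof is given in Appendix~\ref{aC}.

\section{Induction step from $gl_{n-1}(\CC)$ to $gl_n(\CC)$}\label{s4}

\subsection{The kernel}

Let $\Phi_\gamma(z')$ be the function \eqref{GGrep} of rank $n-1$, with the scheme $\gamma=(\gamma_1,\ldots,\gamma_{n-2})$ and the top row $\gamma_{n-1}=(\sigma_2,\ldots,\sigma_n)$. In the notation \eqref{beta} we then have $\beta_{n-1}=\un{\lambda_{n-1}}-\un{\gamma_{n-2}}-\sigma_1$. Fix $0<\delta\leq1/(24n)$.

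\begin{theorem}\label{t3}
For every $n\geq2$, every $\sigma\in\Lambda_0^n$ and every unitary scheme $\lambda$,
\begin{equation}\label{MB}
\Psi_\lambda(z)=\int\limits_{\ex\gamma_{kj}=-2\delta}d\rho(\gamma)\,K_\gamma(\lambda)\,\Phi_\gamma(z')\prod_{k=1}^{n-1}[z_{1,k+1}]^{-\beta_k-\frac12},
\end{equation}
where
\begin{gather}
K_\gamma(\lambda)=(\sg\lambda_{n-1})^n\,\GG(\lambda_{n-1}-\sigma_1+\hf)\,\GG(\lambda_{n-1}-\gamma_{n-2})\prod_{k=1}^{n-2}\varsigma_k\,\GG(\beta_k+\hf)\,\mathcal F_k,\label{K}\\
\mathcal F_k=\int\limits_{\ex\tau_j=-\delta}d\rho(\tau)\,\GG(\lambda_k-\tau)\,\GG(\gamma_k-\tau+\hf)\,\GG(\tau-\lambda_{k+1}+\hf)\,\GG(\tau-\gamma_{k-1}).\label{Fk}
\end{gather}
The integral \eqref{Fk} is over rows of length $k-1$ and converges absolutely; in particular $\mathcal F_1=1$. Equality \eqref{MB} holds in the sense of distributions on $Z_n$. After pairing with a test function, the integral over $\gamma$ converges absolutely.
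\end{theorem}

The factors $\mathcal F_k$ reduce to one-dimensional integrals by the determinant argument of \cite[Section~2.2]{DM}. The hypergeometric function of the complex field \cite{N2} at unity is
\[
{}_pG^\CC_p\left[\begin{matrix}a_1,\ldots,a_p\\b_1,\ldots,b_p\end{matrix};1\right]=2\int d\rho(\tau)\prod_{j=1}^p\GG(a_j-\tau)\GG(b_j+\tau),
\]
where $\tau$ is a single variable and the contour separates the two series of poles. The density in \eqref{rho} is the product of the Vandermonde determinants of the $\tau_j$ and of the $-\bar\tau_j$. By \eqref{g1}, the ratio $\GG(\tau-\mu+ae+b\bar e)/\GG(\tau-\mu)$ is the product of a monic polynomial of degree $a$ in $\tau$ and a monic polynomial of degree $b$ in $-\bar\tau$. Andr\'eief's identity therefore gives
\begin{equation}\label{det}
\mathcal F_k=\det_{0\leq a,b\leq k-2}\left(\frac12\,{}_{2k}G^\CC_{2k}\left[\begin{matrix}\lambda_k,\ \ \gamma_k+\hf\\ \hf-\lambda_{k+1},\ ae+b\bar e-\gamma_{k-1,1},\ -\gamma_{k-1,2},\ldots,-\gamma_{k-1,k-1}\end{matrix};1\right]\right).
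\end{equation}

\subsection{Proof of Theorem~\ref{t3}}

For $n=2$ the statement is the definition, so let $n\geq3$.

\emph{Step 1: two bounds.} Suppose that the entries of $\tau$ have a common value of $\ex$. Suppose also that $\ex$ of the arguments lies in $[y,3\delta]$ for the two outer factors of \eqref{w}, where $y>0$, and in $[\frac14,\frac12]$ for the two inner ones. Each $\tau_j$ occurs in $2k-1$ outer gamma-functions, and the density has degree $2(k-2)$ in it. We have $(2k-1)(6\delta-1)+2(k-2)\leq-\frac52$, so \eqref{g3} gives
\begin{equation}\label{wb}
|w_k^{\ep,\ep'}(\tau)|\prod_{i<j}|\tau_i-\tau_j|^2\leq Cy^{-C}(1+|\lambda|+|\gamma|)^C\prod_j(1+|\tau_j|)^{-5/2}.
\end{equation}
The last product is integrable over $(\mathbb Z\times\mathbb R)^{k-1}$. Thus \eqref{Fk} converges, and $K_\gamma(\lambda)$ is continuous and polynomially bounded.

Next, let $f'\in C_c^\infty(Z_{n-1})$. Then $\langle\Phi_\gamma,f'\rangle$ is holomorphic and rapidly decreasing in the region $|\ex\gamma_{kj}|\leq3\delta$. Indeed, without the factors $c$ the integral \eqref{GGrep} is majorized by the same integral with every parameter replaced by its $\ex$. So $\langle\Phi_\gamma,f'\rangle$ has polynomial growth, of a degree independent of $f'$. By \eqref{eig}, its product with any symmetric polynomial in a row of $\gamma$ has the same form, with another $f'$. This proves rapid decrease. Cauchy's inequalities give the same for the derivatives on unitary schemes.

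\emph{Step 2: iteration.} By Step 1 both sides of \eqref{MB} are distributions. It suffices to test them on $\chi_1(x_1)\cdots\chi_{n-1}(x_{n-1})f'(z')$, where $x_k=z_{1,k+1}$ and $\chi_k\in C_c^\infty(\CC)$. Denote this function by $\chi f'$, and take $\eta_k=\check\chi_k$. By \eqref{g2},
\begin{equation}\label{eta}
\tilde\eta_k(\beta)=\GG(\beta+\hf)\int\chi_k(x)^\ast[x]^{-\beta-1/2}dx .
\end{equation}
Let $\alpha(\lambda)$ be smooth, compactly supported and symmetric in each row. By Theorem~\ref{t1} there is $f\in L^2(Z_n)$ whose transform is $\alpha$. For the moment let $f'\in L^2(Z_{n-1})$ be such that $\alpha'(\gamma)=\langle\Phi_\gamma,f'\rangle$ is also smooth and compactly supported.

By \eqref{stage}, $\langle f,\chi f'\rangle=T_{n-1}(f,f')$. Apply Proposition~\ref{p1} for $k=n-1,\ldots,1$. At each stage the earlier regularization parameters are fixed, so the earlier kernels are bounded functions on bounded sets. The bounds in the proposition thus allow each new limit to be taken outside the earlier integrals. The transform of Theorem~\ref{t1} is the iteration of $f\mapsto f_\tau$ (Appendix~\ref{aA}), so the last factor $T_0$ equals $\alpha(\lambda)\alpha'(\gamma)$. We obtain
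\begin{equation}\label{iter}
\langle f,\chi f'\rangle=\lim\int\mathcal I(\lambda,\gamma,\tau)\,\alpha(\lambda)\alpha'(\gamma)\,d\rho,\qquad
\mathcal I=\prod_{k=1}^{n-1}\varsigma_k\,1_{|\tau^{(k)}|\leq R_k}\,w_k^{\ep_k,\ep_k'}(\tau^{(k)})\,\tilde\eta_k(\beta_k).
\end{equation}
Here $d\rho$ is the product of the measures in $\lambda$, $\gamma$ and all $\tau^{(k)}$, and the limit is an iterated one.

\emph{Step 3: the order of the limits is irrelevant.} Let all $\ep_k,\ep'_k\leq\delta$. For $0\leq y\leq\delta$ let $I(y)$ be the integral in \eqref{iter} with $\mathcal I(\lambda+y,\gamma-y,\tau)$ in place of $\mathcal I$. All entries except those of the top rows are shifted. Let $\partial$ be the generator of the flow $(\lambda,\gamma)\mapsto(\lambda+ia,\gamma-ia)$, $a\in\mathbb R$, which preserves $d\rho$. Holomorphy and integration by parts give
\[
I^{(j)}(y)=\int\mathcal I(\lambda+y,\gamma-y,\tau)\,(i\partial)^j(\alpha\alpha')\,d\rho .
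\]
Substitute this into Taylor's formula
\[
I(0)=\sum_{j=0}^N\frac{(-\delta)^j}{j!}I^{(j)}(\delta)-\frac1{N!}\int_0^\delta(-y)^NI^{(N+1)}(y)\,dy .
\]
For large $N$ the factor $y^N$ absorbs the negative powers of $y$ in \eqref{wb}. By dominated convergence, $I(0)$ has a limit when all $\ep_k,\ep_k'\to0$ and $R_k\to\infty$ jointly. This holds for every Schwartz function $\alpha'$, and the limit is continuous in $\alpha'$. Hence \eqref{iter} remains true for $f'\in C_c^\infty(Z_{n-1})$, and we may take $R_k=\infty$ and $\ep_k=\ep_k'=\ep\to0$.

\emph{Step 4: the top factor.} The complex Gustafson integral \cite[Section~2]{DM} states that
\[
\int_{\Lambda_0^l}d\rho(\tau)\,(\sg\tau)^{l+1}\,\GG(a-\tau)\GG(\tau-b)=\frac{\GG(a-b)}{\GG(\un a-\un b)}
\]
for $a,b\in\Lambda^{l+1}$ with $\ex a_i>0>\ex b_j$ and $\ex(\un a-\un b)<1$. In $w_{n-1}$ the factors containing $\sigma_2,\ldots,\sigma_n$ cancel by \eqref{g1} and leave the sign $(\sg\gamma_{n-1})^{n-2}(\sg\tau)^{n-1}$. Taking $l=n-2$, $a=\lambda_{n-1}+\ep$ and $b=(\gamma_{n-2}-\ep,\ \sigma_1-\hf)$, we get
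\[
\varsigma_{n-1}\int w_{n-1}^{\ep,\ep}\,d\rho(\tau)=(\sg\lambda_{n-1})^n\,\frac{\GG(\lambda_{n-1}-\sigma_1+\hf+\ep)\,\GG(\lambda_{n-1}-\gamma_{n-2}+2\ep)}{\GG(\beta_{n-1}+\hf+(2n-3)\ep)} .
\]
At $\ep=0$ the denominator cancels the gamma-function in \eqref{eta} for $k=n-1$.

\emph{Step 5: the contours.} Move all entries of $\gamma$ simultaneously to $\ex=-2\delta$. Then move all remaining $\tau^{(k)}$ to $\ex=-\delta$. During these moves the argument of every $\GG$ has $0<\ex<1$, so no pole is crossed, and the bounds of Step~1 apply. On the new contours we can let $\ep\to0$ by dominated convergence.

The right side of \eqref{iter} becomes the integral over $\lambda$ of $\alpha(\lambda)$ times the right side of \eqref{MB} paired with $\chi f'$. By Theorem~\ref{t1} the left side is $\int\alpha(\lambda)\langle\Psi_\lambda,\chi f'\rangle d\rho(\lambda)$. Both coefficients of $\alpha$ are continuous and symmetric in each row. They are therefore equal for every $\lambda$. \qed

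\subsection{Ranks $3$ and $4$}

The entries of the schemes in \cite{A} are our $\lambda_{mj}+\frac{m-1}2$ and $\gamma_{mj}+\frac m2$. After this substitution \eqref{K} becomes, up to a constant, the kernel of \cite{A} together with its normalizing prefactor. It is a product of gamma-functions for $n=3$, and contains one function ${}_4G^\CC_4$ for $n=4$. Comparing the measures, we find that the eigenfunctions of \cite{A} are $2\pi\Psi_\lambda$ for $n=3$ and $2^6\pi^4\Psi_\lambda$ for $n=4$. Both sets are thus complete.

For $n=3$, relation \eqref{orth} gives the orthogonality constant $32\pi^8$ of \cite{A}. For $n=4$ it gives $2^{18}\pi^{20}$, whereas \cite{A} has $2^{13}3^2\pi^{18}$. The ratio $32\pi^2/9$ comes from two places in Appendix~E of \cite{A}: the integral over $\tilde\gamma_{11}$ needs a factor $(2\pi)^2$, and the coefficient $18\pi^2$ of the double delta-function should be $16\pi^2$.

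\section{Conclusion}

For every rank and every unitary principal series representation, the Gelfand-Tsetlin basis is given both by the Gauss-Givental type integral \eqref{GGrep} and by the Mellin-Barnes integral \eqref{MB}. It satisfies the orthogonality and completeness relations \eqref{orth}, \eqref{compl} and the formulas \eqref{B}, \eqref{C}. Formula \eqref{det} confirms the expectation in \cite{A} that the kernel is hypergeometric, and shows that functions of one variable suffice.

The recursion of \cite{V} is written in terms of intertwining operators. We have not computed the factor that relates its normalization to that of \eqref{GGrep}. The results (I)--(IV) have versions over $\mathbb R$ and over $p$-adic fields, so a similar recursion can be expected there, with tempered representations in place of rows. We have not treated those cases.

\appendix

\section{Orthogonality and completeness}\label{aA}

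We prove Theorem~\ref{t1}. In the right side of \eqref{LLSS} write $h=bv$, with $b\in H_{n-1}$ and $v\in Z_{n-1}$. By (IV) the relation $y_nb\in H_nz$ defines a birational change of variables $b\mapsto z$. The integral over $G_{n-1}$ takes the form $\iint f(z)E(zv^{-1})f'(v)\,dz\,dv$. Here $E$ is a function on $H_ny_nH_{n-1}$ such that $E(gh^{-1})$ transforms like $\pi_\sigma$ in $g$ and like $\pi_{-\tau}$ in $h$.

The minors $P_k,Q_k$ are semi-invariants of $H_n\times H_{n-1}$. Adding exponents shows that the product of powers in \eqref{E}, multiplied by $[\det]^{\sigma_n+(n-1)/2}$, transforms in the same way as $E$. So $E$ is this product times $E(y_n)=[j]^{-1}$, where $j$ is the Jacobian at $b=1$.

This $j$ is the determinant of the integral linear map that sends a lower triangular matrix $X$ of size $n-1$ to the strictly upper triangular part of $y_nXy_n^{-1}$. If a prime $p$ divided $j$, a nonzero $X$ in the kernel modulo $p$ would give a nontrivial element $1+TX$ of the stabilizer over $\mathbb F_p((T))$. This contradicts (IV), so $j=\pm1$. Consequently the operator $(R_\tau f)(v)=\int f(z)\mathcal E_{\sigma,\tau}(zv^{-1})dz$ satisfies
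\begin{equation}\label{R}
(R_\tau f,f')=\int(\rr^-f)\,W_{f'}\,dh,\qquad f\in\pi_{-\sigma},\ f'\in\pi_\tau .
\end{equation}

Replace all parameters by their $\ex$ and omit $c$. The resulting positive kernel is $G_{n-1}$-equivariant. It sends the positive $U(n)$-invariant vector to a multiple of the positive $U(n-1)$-invariant vector, and the multiple is finite by the convergence in (IV). Every smooth vector is majorized by a multiple of such an invariant vector. Hence $R_\tau$ is a continuous $G_{n-1}$-map $\pi_{-\sigma}\to\pi_{-\tau}$, and
\begin{equation}\label{chain}
(f,\Psi_\lambda)=R_{\lambda_1}R_{\lambda_2}\cdots R_{\lambda_{n-1}}f
\end{equation}
is an absolutely convergent multiple integral in the tube.

When the values of $\ex$ vary in a small box, the integrand is majorized, up to the factors $c$, by the sum of its absolute values at the vertices. This gives holomorphy. The integral \eqref{chain} is an integral of complex powers of minors over a compact product of flag manifolds, so it continues meromorphically \cite{At}.

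Let $X\mapsto X^t$ be the anti-automorphism of the enveloping algebra that equals $-1$ on the Lie algebra. The operator $A_m(u)^t$ commutes with $R_{\lambda_m}\cdots R_{\lambda_{n-1}}$ and acts on $\pi_{-\lambda_m}$ as $\prod_j(u-\lambda^\circ_{mj})$. The same holds for $\bar A_m$. This proves \eqref{eig}.

Now let all parameters be unitary and let $f\in\pi_\sigma$. The complex conjugate of \eqref{R}, compared with \eqref{comp}, gives $f_\tau=(R_\tau f^\ast)^\ast$. This vector is smooth, so the argument can be repeated, and
\[
\langle f,\Psi_\lambda\rangle=(\cdots(f_{\lambda_{n-1}})_{\lambda_{n-2}}\cdots)_{\lambda_1}.
\]
By Lemma~\ref{l1} and (II), each step is a unitary operator from $L^2(Z_{m+1})$ onto $L^2(\Lambda_0^m/S_m,d\rho;L^2(Z_m))$. Their composition is the required unitary operator.

It remains to prove symmetry. The space of Whittaker functions of $\pi_\tau$ does not depend on the order of the $\tau_j$. By Lemma~\ref{l1} neither does its scalar product. So by \eqref{comp} the function $W_{f_\tau}$ depends only on $W_f$ and on the unordered row $\tau$. This proves symmetry for unitary schemes, and analytic continuation proves it in general. \qed

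\section{Action of the non-corner minors}\label{aB}

We prove Theorem~\ref{t2}. By analytic continuation it suffices to prove \eqref{B} when $\ex\lambda_{ri}$ is close to $-\frac14$, the other entries are close to $\Lambda_0$, and the numbers $\lambda_{r1},\ldots,\lambda_{rr}$ are distinct. Then both $\lambda$ and $\lambda+e_{ri}$ lie in the tube. Put $\tau=\lambda_r$ and $u=\lambda_{ri}^\circ$, and let $\tau+e_l$ be the row $\tau$ with $e$ added to its $l$-th entry.

\emph{Step 1.} Consider smooth functions on $G_r$ that transform by $\psi$ under $Z_r$. The entries $L^j_l$ with $j,l\leq r$ act on them through right derivatives. Let $L^j_{r+1}$ act as multiplication by $h_{rj}$, and $\bar L^j_{r+1}$ as multiplication by $-h_{rj}^\ast$. This action is the differential of the representation of the group $\{\sm{h&\ast\\0&1}\}\subset G_{r+1}$ induced from $\psi$, and $\rr$ intertwines it with the action on $\pi_{\lambda_{r+1}}$. Moving the last column of the minor to the first place and expanding, we get
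\begin{equation}\label{Bexp}
B_r(u)=\sum_{j=1}^r(-1)^{r-j}\,h_{rj}\,L(u)^{1,\ldots,\widehat j,\ldots,r}_{1,\ldots,r-1}.
\end{equation}

The representation $\pi_\tau\otimes\CC^r$ has a filtration with quotients $\pi_{\tau+e_l}$, $1\leq l\leq r$. The eigenvalues of $A_r$ on them are distinct, so it is their direct sum. The map $f'\otimes\ee_j\mapsto h_{rj}W_{f'}(h)$ is $G_r$-equivariant. By the uniqueness of $\ell$, its restriction to each summand is a multiple of $f\mapsto W_f$.

The commutation relation \cite{NT}, \cite[Appendix~B]{A}
\[
(u-v+1)B_r(u)A_r(v)=(u-v)A_r(v)B_r(u)+B_r(v)A_r(u),
\]
together with $A_r(u)W_{f'}=0$, shows that $B_r(u)W_{f'}$ has the eigenvalue of the summand $l=i$. Therefore
\[
B_r(u)W_{f'}=W_{\mathsf bf'}
\]
for an operator $\mathsf b:\pi_\tau\to\pi_{\tau+e_i}$. It is built from elements of the enveloping algebra and a continuous $G_r$-map. Such a map commutes with $U(r)$, so its transpose preserves smooth vectors. Thus the transpose $\mathsf b^t$ maps $\pi_{-\tau-e_i}$ to $\pi_{-\tau}$.

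Let $f\in\pi_{-\lambda_{r+1}}$. Insert \eqref{Bexp} into \eqref{R}, and use $h_{rj}\,\rr^-f=\rr^-((L^j_{r+1})^tf)$ and the $G_r$-invariance of \eqref{R}. We obtain $(R_{\tau+e_i}f,\mathsf bf')=(R_\tau B_r(u)^tf,f')$, that is,
\begin{equation}\label{b1}
R_\tau\,B_r(u)^t=\mathsf b^t\,R_{\tau+e_i}.
\end{equation}

\emph{Step 2.} On $G_{r-1}$ we have $h_{rj}=\delta_{rj}$, so \eqref{Bexp} gives $\rr(\mathsf bf')=\rr(A_{r-1}(u)f')$. By Lemma~\ref{l1}, the pairing of $\pi_{-\mu}$ with $\pi_\mu$ equals $\int(\rr^-f)(\rr f')dh$ for unitary $\mu$. By (I) and analytic continuation this stays true when all $|\ex\mu_j|<\hf$. In that range both factors and all their derivatives are square integrable. Hence, for $f\in\pi_{-\tau-e_i}$ and $f'\in\pi_\tau$,
\[
\int\rr^-(\mathsf b^tf)\,\rr f'\,dh=(f,\mathsf bf')=\int\rr^-f\;\rr(A_{r-1}(u)f')\,dh=\int\rr^-(A_{r-1}(u)^tf)\,\rr f'\,dh .
\]
The functions $\rr f'$ form a nonzero subspace of $\HH_{r-1}$, invariant under the subgroup $\{\sm{h&\ast\\0&1}\}$ of $G_r$. This subgroup acts irreducibly on $\HH_{r-1}$ \cite[Section~3]{JS}, so the subspace is dense. Thus $\rr^-(\mathsf b^tf)=\rr^-(A_{r-1}(u)^tf)$, and \eqref{R} gives
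\begin{equation}\label{b2}
R_{\lambda_{r-1}}\mathsf b^t=\prod_{j=1}^{r-1}(u-\lambda^\circ_{r-1,j})\,R_{\lambda_{r-1}}.
\end{equation}
For $r=1$ we read $A_0=1$, and $R_{\lambda_0}$ is evaluation at the identity.

Formulas \eqref{chain}, \eqref{b1} and \eqref{b2} prove \eqref{B}. In the antiholomorphic case $h_{rj}$ is replaced by $-h^\ast_{rj}$, which changes the sign in Step~2.

\emph{Step 3.} The quantum minors satisfy \cite[Section~1]{NT}
\[
C_r(u+1)B_r(u)=D_r(u+1)A_r(u)-A_{r+1}(u+1)A_{r-1}(u).
\]
Apply this to $\Psi_\lambda$ at $u=\lambda^\circ_{ri}$, use \eqref{B}, and cancel the eigenvalue of $A_{r-1}(u)$. The result is \eqref{C} for the scheme $\lambda+e_{ri}$. The antiholomorphic case is the same. \qed

\section{Derivation of the recurrence relation}\label{aC}

We prove Proposition~\ref{p1}. Throughout, $h\in G_{k-1}$, $\tau\in\Lambda_0^{k-1}$, $t\in\CC^\times$, and $x$ is a row and $q$ a column of length $k-1$. Let $\mathcal M=L^2(\CC^{k-1};\HH_{k-1})$. For $F\in\HH_k$ put
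\[
(S_0F)(t,x;h)=[t]^{\frac{k-1}2}[h]^{-\frac12}F\sm{0&h\\t&tx},\qquad (SF)(t,q;h)=\int(S_0F)(t,x;h)\,\psi(-xq)\,dx .
\]
In these coordinates the measure on $Z_k\backslash G_k$ is $[t]^{k-1}[h]^{-1}dh\,dx\,d^\times t$. So $S$ is a unitary operator $\HH_k\to L^2(d^\times t;\mathcal M)$. Let $X_t$ be the unitary operator of multiplication by $\psi(-\ee_{k-1}^thq/t)$ in $\mathcal M$; for $k=1$ it is the identity.

\subsection{Comparison of the two restrictions}

\begin{lemma}\label{l2}
Let $\lambda\in\Lambda_0^{k+1}$, $\gamma\in\Lambda_0^k$, $f\in L^2(Z_{k+1})$ and $\phi=J_\gamma^{-1}\rr'f$. Define $\varphi(t)\in\mathcal M$ by $\varphi(t)(q)=\rr\,\phi\sm{q\\t}$. Then
\[
(S\rr f)(t)_\tau=[t]^{\un\lambda-\un\gamma+\frac12}\,\frac{\kappa_{1/2}(\lambda,\tau)}{\kappa_{1/2}(\gamma,\tau)}\,\big(X_t\varphi(t)\big)_\tau .
\]
\end{lemma}

\begin{proof}
Both sides depend unitarily on $f$, so we may take $f$ smooth. Apply \eqref{F2} at $s=\hf$ to the right translate of $W_f$ by $\sm{t&tx&0\\0&1&0\\0&0&1}$. The left side is $[t]^{-\frac{k-1}2}\int(S_0\rr f)(t,x;h)W'(h)^\ast dh$.

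On the right put $y=-q/t$, $p=\sm{q\\t}$, $g_0=\sm{0&1\\1_{k-1}&y}$ and $g=\diag(1,h)g_0$. Then $(g_0/t)p=\ee_1$. Take out the scalar matrix $t$, move the unipotent factor to the left, and use \eqref{J} with $g_p=g_0/t$. This gives
\[
W_f\sm{t&tx&0\\0&0&1\\0&h&hy}=[t]^{\un\lambda}\psi(xq)(\rr'f)(g/t)=[t]^{\un\lambda-\un\gamma+\frac k2}[h]^{-\frac12}\psi(xq)\,V(q;h),
\]
where $V(q)=\rr'(\pi_\gamma(g_0)\phi(p))$. For almost all $t$ we have $V\in\mathcal M$. Since $dy=[t]^{1-k}dq$, Fourier inversion gives
\[
(S\rr f)(t,q)_\tau=[t]^{\un\lambda-\un\gamma+\frac12}\,\kappa_{1/2}(\lambda,\tau)\,V(q)_\tau .
\]
Finally $\sm{0&h\\1&0}g_0=\sm{1&hy\\0&1}\sm{h&0\\0&1}$. So \eqref{rr}, applied to the vector $\pi_\gamma(g_0)\phi(p)$, reads $(X_t\varphi(t))_\tau=\kappa_{1/2}(\gamma,\tau)V_\tau$.
\end{proof}

\subsection{The kernels of $S$ and $X_t$}

\begin{lemma}\label{l3}
Let $l\in\{m,m-1\}$, and let $\Omega\subset\Lambda_0^m$ and $\Omega'\subset\Lambda_0^l$ be bounded. The operators $L^2(\Omega,d\rho)\to L^2(\Omega',d\rho)$ with kernels $\kappa_\ep(\lambda,\tau)$, $0<\ep\leq\frac14$, are uniformly bounded. The same holds for functions with values in a Hilbert space.
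\end{lemma}

\begin{proof}
Pass to the flat measures. Up to factors of constant modulus, each depending on one of the two rows only, the kernel becomes by \eqref{g1}
\[
\frac{\prod_{i<j}(\lambda_i-\lambda_j)\prod_{i<j}(\tau_i-\tau_j)}{\prod_{i,j}(\lambda_i-\tau_j+\ep)}\cdot\GG(\lambda-\tau+\ep+e).
\]
The fraction is, up to sign, a Cauchy determinant, bordered by a column of ones if $l=m-1$. Only finitely many values of the discrete variables occur. Convolution with $(a+i\nu)^{-1}$ has norm $2\pi$ on $L^2(\mathbb R)$ for every real $a\neq0$. So each term of the determinant gives a uniformly bounded operator.

The second factor is smooth up to $\ep=0$. After multiplication by a smooth cutoff, its Fourier transform is bounded in $L^1$ uniformly in $\ep$. It is therefore a superposition of exponentials with bounded total weight. Multiplying a kernel by an exponential does not change the operator norm.
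\end{proof}

For $F\in\HH_k$ and $\varphi\in\mathcal M$ put
\[
F\{\lambda\}=\rr'(F_\lambda),\quad\lambda\in\Lambda_0^k,\qquad\qquad \varphi\{\tau\}=J_\tau(\varphi_\tau).
\]
Both functions take values in $\HH_{k-1}$, and both transforms are unitary. We call their supports the spectra of $F$ and $\varphi$.

\begin{lemma}\label{l4}
Assume that all spectra below lie in fixed bounded sets.

\textup{(a)} If $F\in\HH_k$ and $\varphi\in(L^1\cap L^2)(d^\times t;\mathcal M)$, then
\[
\langle SF,\varphi\rangle=\lim_{\ep\to0_+}\int[t]^{\un\lambda-\un\tau}\kappa_\ep(\lambda,\tau)\,\big\langle F\{\lambda\},\varphi(t)\{\tau\}\big\rangle\,d\rho(\lambda)d\rho(\tau)d^\times t .
\]

\textup{(b)} If $\varphi,\varphi'\in\mathcal M$, then, with $\gamma\in\Lambda_0^{k-1}$,
\[
\langle\varphi,X_t\varphi'\rangle=\lim_{\ep\to0_+}\int[-t]^{\un\tau-\un\gamma}\kappa_\ep(\tau,\gamma)\,\big\langle\varphi\{\tau\},\varphi'\{\gamma\}\big\rangle\,d\rho(\tau)d\rho(\gamma).
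\]
\end{lemma}

\begin{proof}
For $k=1$, (a) is Mellin inversion and (b) is trivial. Let $k\geq2$. By Lemma~\ref{l3} it suffices to check the formulas on sets with dense span.

Call a \emph{packet} a function $F=\int a(\lambda)W_{f^\lambda}\,d\rho(\lambda)$. Here $f^\lambda\in\pi_\lambda$ has a fixed restriction to the unitary group, and $a$ is a bounded function with bounded support on which the discrete variables are fixed. Pairing with compactly supported functions and using (II), we see that $F$ is square integrable and $F_\lambda=a(\lambda)f^\lambda$. Packets have dense span among the vectors with spectrum in a given bounded set.

(a) Let $F$ be a packet. Let $\varphi=\check\chi(t,q)F'(h)$, where $F'$ is a packet, $\chi\in C_c^\infty(\CC^\times\times\CC^{k-1})$, and the Fourier transform is taken in $x$. Then $\langle SF,\varphi\rangle=\int S_0F\cdot\chi^\ast F'^\ast$. Insert the factor $[h/t]^\ep$, with $0<\ep\leq\frac14$. By (I), with $\theta$ small compared to $\ep$, the integral converges absolutely together with the integrals that define the packets. As $\ep\to0$ it tends to $\langle SF,\varphi\rangle$, because $[h/t]^\ep\leq1+[h/t]^{1/4}$.

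For $f\in\pi_\lambda$ and a Whittaker function $W'$ of $\pi_\tau$, the substitution $h\to th$ and \eqref{F1} give
\[
\int(S_0W_f)(t,x;h)\,W'(h)^\ast[h/t]^\ep dh=[t]^{\un\lambda-\un\tau}\kappa_\ep(\lambda,\tau)\int\psi(xh^{-1}\ee_1)\,(\rr'f)(h)\,W'(h)^\ast[h]^{\ep-\frac12}dh .
\]
Integration against $\chi^\ast dx$ turns $\psi(xh^{-1}\ee_1)$ into $\check\chi(t,h^{-1}\ee_1)^\ast$. We obtain the integral in (a), with $[h]^\ep F\{\lambda\}$ in place of $F\{\lambda\}$. By (I), $[h]^{1/4}F\{\lambda\}$ is square integrable in $(\lambda,h)$. So $[h]^\ep F\{\lambda\}\to F\{\lambda\}$ in $L^2$, and Lemma~\ref{l3} lets us drop $[h]^\ep$ in the limit.

(b) Let $\varphi=\eta(q)F(h)$ and $\varphi'=\eta'(q)F'(h)$, with Schwartz functions $\eta,\eta'$ and packets $F,F'$. Then
\[
\langle\varphi,X_t\varphi'\rangle=\int FF'^\ast\,\xi(\ee_{k-1}^th)\,dh,\qquad \xi(v)=\int(\eta\eta'^\ast)(q)\,\psi(vq/t)\,dq,
\]
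and $\hat\xi(p)=[t]^{k-1}(\eta\eta'^\ast)(-tp)$. Insert $[h]^\ep$ and expand the packets as before. Apply \eqref{F0} and substitute $h\to-th$. We obtain $[t]^{(k-1)\ep}$ times the integral in (b), with $[h]^\ep\varphi\{\tau\}$ in place of $\varphi\{\tau\}$. By (I), $[h]^{1/4}\varphi\{\tau\}$ is square integrable in $(\tau,h)$, so $[h]^\ep$ can again be dropped.
\end{proof}

\subsection{End of the proof}

Put $\varphi'=\eta_1\otimes\dots\otimes\eta_{k-1}\otimes\rr f'\in\mathcal M$. All operators in Lemma~\ref{l2} are unitary. Hence $T_k(f,f')=\lim_{R\to\infty}\langle S\rr f,\varphi_R\rangle$, where
\[
\varphi_R(t)_\tau=1_{|\tau|\leq R}\;\eta_k(t)\,[t]^{\un{\lambda_{k+1}}-\un{\gamma_k}+\frac12}\,\frac{\kappa_{1/2}(\lambda_{k+1},\tau)}{\kappa_{1/2}(\gamma_k,\tau)}\,(X_t\varphi')_\tau .
\]
The function $\eta_k(t)[t]^{1/2}$ lies in $(L^1\cap L^2)(d^\times t)$, so Lemma~\ref{l4}(a) applies. For fixed $R$, $\ep$ and $t$, the resulting integral over $\lambda_k$ and $\tau$ is the scalar product of a vector of bounded spectrum with $X_t\varphi'$. Apply Lemma~\ref{l4}(b) to it, with the parameter $\ep'$. Lemma~\ref{l3} allows the limit in $\ep'$ to be taken outside the integral over $t$. Together with unitarity, it also gives the bounds stated in the proposition.

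The scalar product that remains under the integral is
\[
\big\langle(\rr f)\{\lambda_k\},\varphi'\{\gamma_{k-1}\}\big\rangle=T_{k-1}(f_{\lambda_k},f'_{\gamma_{k-1}}).
\]
Its coefficient is
\[
\eta_k(t)^\ast[t]^{\beta_k+\frac12}\cdot\sg\tau\,\sg\gamma_{k-1}\;\kappa_\ep(\lambda_k,\tau)\,\frac{\kappa_{1/2}(\gamma_k,\tau)}{\kappa_{1/2}(\lambda_{k+1},\tau)}\,\kappa_{\ep'}(\tau,\gamma_{k-1}).
\]
By \eqref{g1} the fraction equals $(\sg\gamma_k)^{k-1}(\sg\tau)^{k+1}\,\GG(\gamma_k-\tau+\hf)\,\GG(\tau-\lambda_{k+1}+\hf)$. In total $\sg\tau$ occurs to the power $2k+2$, and $\sg\gamma_{k-1}$ occurs twice. The coefficient is therefore $\eta_k(t)^\ast[t]^{\beta_k+1/2}\,\varsigma_k\,w_k^{\ep,\ep'}(\tau)$. Integration over $t$ completes the proof. \qed

\end{document}
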